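\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{Notations}{Notations}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cov}{\mathfrak{c}}
\newcommand{\BB}{\mathfrak{B}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On hyperbolic systems with non analytic time dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

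\begin{abstract}
We determine the critical Gevrey index of the Cauchy problem for every weakly hyperbolic first order system with $\mathcal C^\infty$ time dependent coefficients. For non oscillating coefficients, which may degenerate to infinite order, we give a necessary and sufficient condition for well-posedness in $\mathcal C^\infty$. We also show that well-posedness for all time dependent lower order terms can be tested on finitely many of them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem, in Gevrey classes and in $\mathcal C^\infty$, for weakly hyperbolic systems whose coefficients depend only on time. We look for Levi conditions that are necessary as well as sufficient. We make no assumption on the size of the system, on the space dimension or on the multiplicities, and the coefficients need not be analytic.

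For constant coefficients the answer is due to G\aa rding \cite{Ga} and Svensson \cite{Sv} in $\mathcal C^\infty$, and to Larsson \cite{La} in Gevrey classes. Kasahara and Yamaguti \cite{KY} described the constant systems that are well posed for all lower order terms. With time dependent coefficients, the equation $u_{tt}=a(t)u_{xx}$, where $a\ge0$ is smooth, is well posed in all Gevrey classes \cite{CJS}, but not always in $\mathcal C^\infty$ \cite{CS}. Sharp conditions are known for some classes of scalar equations, with analytic coefficients \cite{CO}, \cite{W10}, or with a degeneracy governed by one monotone function \cite{Ya}, \cite{IY}. Sufficient conditions for higher order equations are given in \cite{KS}, \cite{GR13}, \cite{W15}. For systems, Levi conditions have been studied in the case of constant multiplicities \cite{Va}, and Nishitani \cite{Ni} solved the problem for analytic $2\times2$ systems in two variables. For larger systems with variable multiplicities, \cite{DKS}, \cite{GJ} and \cite{GR17} give sufficient conditions.

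Our starting point is the following result of Colombini, Gramchev, Orr\`u and Taglialatela.

\begin{Theorem}[\cite{CGOT}] \label{T-1}
Let $\mathsf L+\mathsf M+\mathsf N+\mathsf p$ be a weakly hyperbolic third order operator in $\partial_t,\partial_x$, whose homogeneous parts have time dependent coefficients of class $\mathcal C^2$, $\mathcal C^1$, $\mathcal C^1$, $L^\infty$ respectively. Put
\[
\check{\mathsf M}=\mathsf M-\tfrac12\partial_t\partial_\tau\mathsf L,\qquad
\check{\mathsf N}=\mathsf N-\tfrac12\partial_t\partial_\tau\mathsf M+\tfrac1{12}\partial_t^2\partial_\tau^2\mathsf L .
\]
Let $\lambda_j$ be the roots of $\mathsf L-\partial_\tau^2\mathsf L$, and $\mu_j$ those of its derivative in $\tau$. The Cauchy problem is well posed in $\mathcal C^\infty$ if the integrals over $[0,T]$ of
\[
\frac{|\check{\mathsf M}(\lambda_j)|}{\prod_{l\ne j}|\lambda_j-\lambda_l|},\qquad
\sqrt{\frac{|\check{\mathsf N}(\mu_j)|}{|\mu_2-\mu_1|}},\qquad
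\frac{|\partial_tf|}{1+|f|}
\]
are $O(\log|\xi|)$, where $f$ is any of $\lambda_j-\lambda_l$, $\partial_t(\lambda_j-\lambda_l)$, $\check{\mathsf M}(\lambda_j)$, $\check{\mathsf N}(\mu_j)$.
\end{Theorem}

We consider on $[0,T]\times\R^n$ the $m\times m$ system
\begin{equation} \label{E-sys}
D_tu=A(t,D_x)u,\qquad u(0,x)=u_0(x),\qquad D=-i\partial .
\end{equation}
Here $m\ge2$, $A(t,\xi)=A_1(t,\xi)+A_0(t)$, the matrix $A_1$ is linear in $\xi$, and the coefficients are bounded. We always assume weak hyperbolicity: the roots $\tau_1\le\dots\le\tau_m$ of
\[
L(t,\tau,\xi)=\det\bigl(\tau-A_1(t,\xi)\bigr)
\]
are real. Let $X$ be $\mathcal C^\infty(\R^n)$ or the Roumieu Gevrey class $\gamma^s(\R^n)$, $s>1$. The problem is \emph{well posed in $X$} if every $u_0\in X^m$ gives a unique solution, continuous in $t$ with values in $\mathcal C^\infty$, and $u(t)\in X^m$.

\begin{Notations}
We put $\rho=2+|\xi|$. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $t$ and $\xi$, and $f\approx g$ if $f\lesssim g\lesssim f$. If $U(t,s,\xi)$ is the fundamental matrix of $D_tu=A(t,\xi)u$, we set
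\[
G_I(\xi)=\max_{s,t\in I}\log\|U(t,s,\xi)\|,\qquad G=G_{[0,T]} .
\]
Well-posedness is decided by the growth of $G$, see Lemma~\ref{L-A}. For an operator $Q=\sum q_k(t)D_t^k$ and a function $\nu(t)$, we put
\[
Q_\nu(\sigma)=\sum_k q_k(t)\,(D_t+\nu+\sigma)^k1 .
\]
This polynomial in $\sigma$ is the symbol of $e^{-i\int\nu}Q\,e^{i\int\nu}$. Its value at $t$ involves derivatives of $\nu$, but only the values $q_k(t)$.
\end{Notations}

Two auxiliary objects enter our conditions. The first is the list $\lambda_1<\dots<\lambda_m$ of the roots of $(1+\partial_\tau)^{m-1}L$. They are real and satisfy (\cite{Nu}, \cite{W86})
\begin{equation} \label{E-Nuij}
|\lambda_j-\tau_j|\lesssim1,\qquad \lambda_{j+1}-\lambda_j\gtrsim1 .
\end{equation}

The second is a scalar operator. For a row vector $c(t)$ put
\[
c_0=c,\qquad c_{k+1}=D_tc_k+c_kA(t,\xi),\qquad W_c=\det(c_0,\dots,c_{m-1}),
\]
so that $D_t^k(cu)=c_ku$ for solutions $u$. Where $W_c\ne0$, Cramer's rule gives $c_m+\sum_{k<m}p_kc_k=0$. Thus $cu$ is annihilated by
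\[
P^c=D_t^m+\sum_{k<m}p_k(t,\xi)D_t^k .
\]
Let $\cov$ be the finite set of the row vectors whose entries are polynomials in $t$ of degree less than $m$, with coefficients in $\{0,1,\dots,m+1\}$. We always have $\max_{\cov}|W_c|\gtrsim1$ (Lemma~\ref{L-cyc}). At each point $(t,\xi)$ we select the first $c\in\cov$, in some fixed order, that maximizes $|W_c|$, and we write $P=P^c$.

The \emph{Levi function} $\ell(t,\xi)$ is the largest $y\in[1,\rho]$ such that
\begin{equation} \label{E-ell}
\bigl|P_{\lambda_j}(iy)-L(\lambda_j+iy)\bigr|\ge\tfrac12\bigl|L(\lambda_j+iy)\bigr|\qquad\text{for some } j .
\end{equation}
If there is no such $y$ we put $\ell=1$. The value $\ell(t,\xi)$ is computed algebraically from finitely many derivatives of the coefficients at $t$.

Our main result is the following.

\begin{Theorem} \label{T-2}
Let the coefficients of \eqref{E-sys} belong to $\mathcal C^\infty([0,T])$, and put
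\[
\kappa=\limsup_{|\xi|\to\infty}\frac1{\log|\xi|}\,\log\int_0^T\ell(t,\xi)\,dt .
\]
Then the Cauchy problem is well posed in $\gamma^s$ for $1<s<1/\kappa$, and it is not well posed in $\gamma^s$ for $s>1/\kappa$. More precisely, for every $\e>0$,
\begin{equation} \label{E-main}
G(\xi)\lesssim\int_0^T\ell(t,\xi)\,dt+\rho^\e,\qquad
\int_0^T\ell(t,\xi)\,dt\lesssim\rho^\e\Bigl(1+\max_{-1\le z\le1}G(z\xi)\Bigr).
\end{equation}
\end{Theorem}

To reach $\mathcal C^\infty$ we restrict the oscillations. We say that the coefficients are \emph{definable} if their real and imaginary parts are definable in one o-minimal expansion of the real field \cite{vdD}. By \cite{vdDM} this allows everything built from restricted analytic functions, $\exp$ and $\log$, for instance $t^{\sqrt2}$, $1/\log t$ and $e^{-1/t}$. Such functions are piecewise $\mathcal C^k$ for every $k$, and no other regularity is needed.

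Define finite sets of functions of $(t,\xi)$ by $\CC_0=\{0\}$ and
\[
\CC_{k+1}=\CC_k\cup\bigl\{\mu+\sigma:\ \mu\in\CC_k,\ \ \partial_\sigma^hP_\mu(\sigma)=0\ \text{ for some } 0\le h<m\bigr\},\qquad \CC=\CC_{2m}.
\]
For each $\xi$ they are defined except at finitely many $t$. Let $\Gamma(t,\xi)$ be the minimum of $\rho$ and
\[
\max\bigl\{|\Im(\mu+\sigma)|:\ \mu\in\CC,\ \ P_\mu(\sigma)=0,\ \ |\sigma|\le|\Im(\mu+\sigma)|\bigr\},
\]
where $\max\emptyset=0$.

\begin{Theorem} \label{T-3}
If the coefficients are definable, then
\[
G(\xi)+\log\rho\approx\int_0^T\Gamma(t,\xi)\,dt+\log\rho .
\]
Hence the Cauchy problem is well posed in $\mathcal C^\infty$ if and only if $\int_0^T\Gamma\,dt\lesssim\log\rho$. It is well posed in $\gamma^s$ if and only if $\int_0^T\Gamma\,dt=o(|\xi|^{1/s})$.
\end{Theorem}

Finally we let the lower order term vary. We write $G^B$ for the function $G$ of the system with matrix $A+B(t)$.

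\begin{Theorem} \label{T-4}
There is a finite set $\BB$ of polynomial matrices $B'(t)$ of rank at most one, depending only on $m$, such that for every bounded measurable $B(t)$
\begin{align*}
G^B&\lesssim\max_{B'\in\BB}G^{B'}+\log\rho&&\text{if the coefficients of $A$ are definable},\\
G^B&\lesssim\rho^\e\Bigl(1+\max_{B'\in\BB}G^{B'}\Bigr)&&\text{for every $\e>0$, if they are $\mathcal C^\infty$}.
\end{align*}
\end{Theorem}

So a definable system is well posed in $\mathcal C^\infty$ for all bounded $B(t)$ if and only if finitely many integrals from Theorem~\ref{T-3} are $O(\log\rho)$. For a smooth system, the critical index valid for all bounded $B(t)$ is the smallest of finitely many indices from Theorem~\ref{T-2}.

\begin{Remark}
Theorem~\ref{T-2} does not decide the case $s=1/\kappa$, and we do not treat coefficients depending on $x$. For a given $\e$, the proof of \eqref{E-main} uses only finitely many derivatives of the coefficients.
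\end{Remark}

\begin{Remark}
Several of our tools are classical. The energy built on products of first order factors comes from \cite{Pe} and \cite{CGOT}, and the splitting of clusters of roots from the formal theory of ordinary differential equations \cite{Tu}. For cyclic vectors see \cite{Ka}. Fractional slopes of Newton polygons as a source of instability appear in \cite{Sv} and \cite{IP}.

The difficulty specific to systems is that $P^c$ is rational in $\xi$, and not polynomial. We show by a convexity argument that its poles do no harm. This argument is modelled on the convexity of the subsidiary radii of $p$-adic differential equations \cite{Ke}, but uses no result of that theory.
\end{Remark}

The paper is organized as follows. Section~\ref{S-fact} contains pointwise results on scalar operators. In \S\ref{S-def} we estimate $G$ for definable families and prove Theorem~\ref{T-3}. Theorems~\ref{T-2} and~\ref{T-4} are proved in \S\ref{S-proof} and \S\ref{S-strong}. In \S\ref{S-scalar} we return to third order equations and obtain a necessary and sufficient counterpart of Theorem~\ref{T-1}.

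\section{Products of first order factors} \label{S-fact}

In this section $D=D_t$, $P$ is any monic ordinary differential operator of order $m$, and all statements concern one point $t$. Constants depend only on $m$ and on the constants in the hypotheses. For a polynomial $q=\sum q_k\sigma^k$ of degree at most $m$ we put $\|q\|_R=\sum|q_k|R^k$. This is comparable with the maximum of $|q|$ on the circle $|\sigma|=R$, and also with its maximum on the segment $[iR,2iR]$.

We fix an integer $N\ge2m$ and put
\[
\omega_f=1+\sum_{k=1}^N\Bigl(\frac{|f^{(k)}|}{1+|f|}\Bigr)^{1/k}.
\]
We call $f$ \emph{$\omega$-slow} if $\omega_f\le\omega$. In this case $|f^{(k)}|\le\omega^k(1+|f|)$ for $k\le N$.

\begin{Lemma} \label{L-prod}
Let $1\le\omega\le R$ and $k\le m$. If $|f_l^{(h)}|\lesssim\omega^h(|f_l|+R)$ for $h<k$ and all $l$, then
\begin{equation} \label{E-prod}
(D+f_1)\cdots(D+f_k)1=f_1\cdots f_k+O\Bigl(\frac\omega R\prod_l(|f_l|+R)\Bigr).
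\end{equation}
If $|\nu^{(h)}|\lesssim\omega^hR$ for $0\le h<m$, $|\sigma|\lesssim R$, and $Q$ has order at most $m$, then
\begin{equation} \label{E-gauge}
Q_{\mu+\nu}(\sigma)=Q_\mu(\nu+\sigma)+O\Bigl(\frac\omega R\|Q_\mu\|_R\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The left side of \eqref{E-prod} is a sum of terms $\prod_{l\in J}D^{h_l}f_l$ with $\sum h_l=k-|J|$. Such a term is $O\bigl((\omega/R)^{k-|J|}\prod_{l=1}^k(|f_l|+R)\bigr)$, and the only one with $|J|=k$ is $f_1\cdots f_k$. To get \eqref{E-gauge}, apply this with $f_l=\nu+\sigma$ to each monomial of $Q_\mu$.
\end{proof}

Let $\mu_1,\dots,\mu_m$ be functions with $\omega$-slow differences, numbered so that $\Re\mu_1\le\dots\le\Re\mu_m$. Put $d_j(r)=\prod_{l\ne j}(|\mu_j-\mu_l|+r)$. The following condition, with a constant $H\ge1$, says that they are roots of $P$ up to an error $r$:
\begin{equation} \label{E-H}
\|P_{\mu_j}\|_r\le H\,r\,d_j(r),\qquad j=1,\dots,m .
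\end{equation}

\begin{Lemma} \label{L-basis}
There is $C_0=C_0(m)\ge1$ with the following property. Let $r\ge C_0\omega$ be an $\omega$-slow function, and put
\[
\zeta_j=\mu_j+jr,\qquad \Pi_j=\prod_{l\ne j}(D-\zeta_l),
\]
the factors being composed in the order of increasing $l$.
\begin{enumerate}
\item Every operator $Q$ of order less than $m$ can be written as $\sum y_j\Pi_j$, with
\[
\max_j|y_j|\lesssim\max_j|Q_{\zeta_j}(0)|/d_j(r).
\]
\item If \eqref{E-H} holds, then $P=(D-\zeta_j)\Pi_j+\sum_lb_{jl}\Pi_l$ with $|b_{jl}|\lesssim Hr$.
\item If \eqref{E-H} holds, all the $\nu-\mu_j$ are $\omega$-slow, $R\ge r$ and $|\sigma|\le R$, then
\begin{equation} \label{E-comp}
\Bigl|P_\nu(\sigma)-\prod_j(\sigma+\nu-\mu_j)\Bigr|\lesssim\frac{Hr}R\prod_j(|\nu-\mu_j|+R).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
The ordering gives $|\zeta_j-\zeta_l|\approx|\mu_j-\mu_l|+r$ for $j\ne l$. By \eqref{E-prod},
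\[
(\Pi_j)_{\zeta_h}(0)=\prod_{l\ne j}(\zeta_h-\zeta_l)+O\Bigl(\frac\omega r\,d_h(r)\Bigr).
\]
So the matrix $(\Pi_j)_{\zeta_h}(0)/d_h(r)$ is, up to $O(\omega/r)$, diagonal with entries of modulus $\approx1$. It has a bounded inverse if $C_0$ is large, and this proves (1).

By \eqref{E-gauge} and \eqref{E-H}, $|P_{\zeta_h}(0)|\lesssim Hr\,d_h(r)$. By \eqref{E-prod} the same bound holds for $(D-\zeta_j)\Pi_j$. Applying (1) to the difference we get (2).

For (3) we may replace $r$ by a constant, its value at the point considered. Use (2) with $j=1$, apply \eqref{E-prod} to each product, and then replace $\zeta_l$ by $\mu_l$. Each error is bounded by the right side of \eqref{E-comp}.
\end{proof}

\begin{Corollary} \label{C-roots}
Under the hypotheses of Lemma~\ref{L-basis}(3), with $H\lesssim1$:
\begin{enumerate}
\item condition \eqref{E-H} holds at every radius $R\ge r$, with a bounded constant;
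\item every root $\sigma$ of $P_\nu$ satisfies $\min_j|\sigma+\nu-\mu_j|\lesssim r^{1/m}(r+|\sigma|)^{1-1/m}$;
\item every $P_{\mu_j}$ has a root of modulus $\lesssim r$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (1) is \eqref{E-comp} with $\nu=\mu_j$.

For (2) take $R=Cr+|\sigma|$ with $C$ large, and put $x_j=|\sigma+\nu-\mu_j|$. Then $\prod x_j/(x_j+R)\lesssim r/R$, so some $x_j$ is $\lesssim(r/R)^{1/m}R$.

For (3) take $R=Cr$. By \eqref{E-comp}, the maximum of $|P_{\mu_j}|$ on $|\sigma|=R$ is $\gtrsim Rd_j(R)$, whereas $|P_{\mu_j}(0)|\lesssim rd_j(R)$. If there were no root in $|\sigma|\le2R$, the ratio of these two numbers would be at most $(3/2)^m$. This is impossible for large $C$.
\end{proof}

Now we show that the set $\CC$, formed from $P$ as in the introduction, contains approximate roots.

\begin{Proposition} \label{P-roots}
Suppose that the elements of $\CC$ are listed as $\mathcal C^N$ functions near $t$, and that all their differences are $\omega$-slow. Then there are $\mu_1,\dots,\mu_m\in\CC$, not necessarily distinct, that satisfy \eqref{E-H} with $r=\omega$ and $H=H(m)$.
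\end{Proposition}

\begin{proof}
Otherwise there is a sequence of operators and points for which the best constant $H$ tends to infinity. We pass to subsequences freely. We write $a\preceq b$ if $a/b$ is bounded, $a\prec b$ if $a/b\to0$, and $a\asymp b$ if $a\preceq b\preceq a$.

Write $P_\mu=\sum p^\mu_h\sigma^h$. Call $(\mu,R,k)$, with $R\ge\omega$ and $k\ge1$, a \emph{cluster} if $P_\mu(R\sigma)/(p_k^\mu R^k)$ tends to a monic polynomial of degree $k$. We claim that, for a cluster with $\mu\in\CC_h$ and $h+2k\le2m$, there are $\mu_1,\dots,\mu_k\in\CC$ with
\begin{equation} \label{E-claim}
|\mu_j-\mu|\preceq R,\qquad \|P_{\mu_j}\|_\omega\preceq|p_k^\mu|\prod_{l=1}^k(|\mu_j-\mu_l|+\omega).
\end{equation}
Since $(0,R,m)$ is a cluster when $R$ is large, this gives a contradiction.

We use induction on $k$. If $R\asymp\omega$, take all $\mu_j=\mu$. So let $\omega\prec R$. By Hurwitz's theorem $\partial_\sigma^{k-1}P_\mu$ has a root $\nu$ with $|\nu|\preceq R$. Put $\mu'=\mu+\nu\in\CC_{h+1}$. By \eqref{E-gauge} and Cauchy's estimates, $(\mu',R,k)$ is a cluster, and
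\[
|p_k^{\mu'}|\asymp|p_k^\mu|,\qquad |p_{k-1}^{\mu'}|\preceq\omega|p_k^\mu| .
\]
Let $R'$ be the largest of $\omega$ and the numbers $|p_l^{\mu'}/p_k^{\mu'}|^{1/(k-l)}$, $l<k$. Then $R'\preceq R$, and $(\mu',R',k)$ is a cluster. If $R'\asymp\omega$, which is always the case for $k=1$, take all $\mu_j=\mu'$.

Otherwise the limit polynomial $q$ of this cluster is not $\sigma^k$, and it has no term in $\sigma^{k-1}$. So its distinct roots $s_a$ have multiplicities $k_a<k$. Choose roots $\sigma_a$ of $P_{\mu'}$ with $\sigma_a/R'\to s_a$, and put $\mu^a=\mu'+\sigma_a\in\CC_{h+2}$. By \eqref{E-gauge},
\[
P_{\mu^a}(R'\sigma)/(p_k^{\mu'}R'^k)\to q(s_a+\sigma).
\]
Hence $|p^{\mu^a}_{k_a}|\asymp|p_k^\mu|R'^{k-k_a}$. Define $R_a$ from $(\mu^a,k_a)$ as $R'$ was defined from $(\mu',k)$. Then $R_a\prec R'$, and $(\mu^a,R_a,k_a)$ is a cluster. The induction hypothesis gives a group of $k_a$ functions for each $a$. Functions in different groups are at distance $\asymp R'$, so together they satisfy \eqref{E-claim}.
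\end{proof}

\section{The case of definable coefficients} \label{S-def}

We work with \emph{definable families}. All objects, including a number $\rho\ge2$ and an interval $I\subset[0,T]$, depend definably on a parameter. Constants may depend on the family and on $N$, but not on the parameter. The letter $K$ denotes exponents that depend only on $m$, and \emph{polynomially bounded} means $O(\rho^K)$.

We use the following standard facts \cite{vdD}. Derivatives are definable, and so are suitably numbered roots of monic polynomials and choices made by inequalities. Given finitely many definable real functions, $I$ splits, up to a finite set, into a bounded number of intervals on which each of them is $\mathcal C^{N+1}$, monotone and of constant sign. We neglect finite sets of values of $t$.

A definable $\omega\ge1$ is a \emph{logarithmic weight} if $\int_I\min(\omega,\rho)\,dt\lesssim\log\rho$. The set $\{\omega>\rho\}$ then has measure $O(\rho^{-1}\log\rho)$. A sum of boundedly many logarithmic weights is logarithmic.

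\begin{Lemma} \label{L-weight}
Let $\omega$ be a logarithmic weight. If $f$ is definable and polynomially bounded on $\{\omega\le\rho\}$, then $\omega_f$ is a logarithmic weight.
\end{Lemma}

\begin{proof}
We may set $f=0$ on $\{\omega>\rho\}$. It suffices to consider one interval $J$ on which $\omega_f-\rho$ has constant sign, and on which $|f|$ and the real and imaginary parts of $f,\dots,f^{(N)}$ are monotone and of constant sign.

Suppose that $\omega_f\le\rho$ on $J$. Then $|f^{(k)}|\lesssim\rho^{K+N}$. Writing $(1+|f^{(k)}|)/(1+|f|)$ as a telescoping product, we get
\[
\omega_f\lesssim1+\sum_{k<N}\frac{|f^{(k+1)}|}{1+|f^{(k)}|}.
\]
By monotonicity each quotient has integral $O(\log\rho)$.

Suppose that $\omega_f>\rho$ on $J$. After a further splitting, $|\varphi^{(k)}|\gtrsim\rho^k(1+|f|)$ on $J$, for one $k$ and for $\varphi=\Re f$ or $\Im f$. Divide $J$ into $O(\log\rho)$ intervals $J'$ on each of which $M\le1+|f|\le2M$ for some $M$. A finite difference of order $k$ on $J'$ gives $\rho^kM|J'|^k\lesssim M$. Hence $|J|\lesssim\rho^{-1}\log\rho$.
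\end{proof}

\begin{Lemma} \label{L-cyc}
There is $\delta_0=\delta_0(m,T)>0$ such that, at every point where $A$ is $m-1$ times differentiable, there are $c^1,\dots,c^m\in\cov$ with
\[
|\det(c^1,\dots,c^m)|\ge\delta_0,\qquad |W_{c^j}|\ge\delta_0\quad\text{for all } j .
\]
\end{Lemma}

\begin{proof}
Regard $W_c$ as a polynomial in the entries of $c,Dc,\dots,D^{m-1}c$ at $t$. Its terms with the largest total number of derivatives form $\det(c,Dc,\dots,D^{m-1}c)$, whatever $A$ is. These entries are related to the coefficients of $c$ by a linear map that is bounded together with its inverse. So $W_c$, as a polynomial in the coefficients of $c$, has norm $\gtrsim1$. The same is true of $\det(c^1,\dots,c^m)$.

The product $\det(c^1,\dots,c^m)\prod W_{c^j}$ has degree at most $m+1$ in each variable. Its maximum modulus on $\cov^m$ is therefore comparable with its norm, hence with the product of the norms of its factors. Where the maximum is attained, each factor is $\gtrsim$ its norm.
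\end{proof}

Let $A(t)$ be a definable family of polynomially bounded matrices. Let $c$ be a definable row vector such that the matrix $\mathsf C$ with rows $c_0,\dots,c_{m-1}$ is invertible on $I$, and put $P=P^c$. A \emph{resolution} consists of definable functions $\mu_1,\dots,\mu_m$, ordered by their real parts, and a logarithmic weight $\omega$ such that:
\begin{itemize}
\item the $\mu_j$ and their differences are $\omega$-slow, and \eqref{E-H} holds with $H\lesssim1$ for all $r\ge C_0\omega$;
\item on $\{\omega\le\rho\}$, the $\mu_j$, the matrices $\mathsf C^{\pm1}$ and the coefficients of $P$ are polynomially bounded.
\end{itemize}
Any logarithmic weight may be added to $\omega$. To a resolution we attach
\[
g=\min\bigl(\rho,\ \max_j|\Im\mu_j|\bigr).
\]

A resolution exists as soon as $\mathsf C^{\pm1}$ and the coefficients of $P$ are polynomially bounded where some logarithmic weight is at most $\rho$. Indeed, by induction on $k$ and Lemma~\ref{L-weight}, there is a logarithmic weight $\omega$ for which the differences of elements of $\CC_k$ are $\omega$-slow, and these elements are polynomially bounded on $\{\omega\le\rho\}$. Then Proposition~\ref{P-roots} and Corollary~\ref{C-roots}(1) give a resolution with $\mu_j\in\CC$. This applies to $c\in\cov$ on any interval where $|W_c|\ge\delta_0/2$: start with the sum of the weights $\omega_f$ of the entries of $A$.

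\begin{Proposition} \label{P-growth}
Suppose that $\|A\|\lesssim\rho$ and that a resolution is given. Let $\widetilde A(t)$ be measurable with $\|\widetilde A-A\|\lesssim\rho^{-K}$, for a sufficiently large $K$. Then the system $Du=\widetilde Au$ satisfies
\[
G_I+\log\rho\approx\int_Ig\,dt+\log\rho .
\]
\end{Proposition}

\begin{proof}
Let $r$ be as in Lemma~\ref{L-basis} and polynomially bounded, on an interval where $\omega\le\rho$. Define $V=Su$ by $V_j=\Pi_j(cu)$, where each $D^k(cu)$ is replaced by $c_ku$. The matrix $S$ is polynomially bounded. So is $S^{-1}$, by Lemma~\ref{L-basis}(1) applied to $Q=D^k$. By Lemma~\ref{L-basis}(2), and since $S(\widetilde A-A)S^{-1}$ is bounded,
\begin{equation} \label{E-V}
DV=\bigl(\diag(\zeta_j)+O(r)\bigr)V,\qquad \Im\zeta_j=\Im\mu_j .
\end{equation}
We shall split $I$ into a bounded number of intervals. Passing from $u$ to $V$ and back on each of them costs $O(\log\rho)$ in all.

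\emph{Upper bound.} On the intervals where $\omega>\rho$ or $g=\rho$ we use $\|\widetilde A\|\lesssim\rho$. They contribute $O(\int g+\log\rho)$.

On each remaining interval we may suppose $\omega$ continuous and monotone, and we take $r=C_0\,2^{\lceil\log_2\omega\rceil}$. Between the jumps of $r$, \eqref{E-V} gives $|\partial_tV|_{\rm rad}\lesssim(g+\omega)|V|$, where $|\partial_tV|_{\rm rad}$ denotes the modulus of the derivative of $|V|$. There are $O(\log\rho)$ jumps, and at each of them $r$ changes by a factor $2$. By \eqref{E-prod} and Lemma~\ref{L-basis}(1), the old and the new $\Pi_j$ are then bounded combinations of each other. So $|V|$ changes by a bounded factor at each jump, and the upper bound follows.

\emph{Lower bound.} Put $\gamma=\max|\Im\mu_j|$, and increase $\omega$ so that $\gamma$ is $\omega$-slow. Let $\eta>0$ be small. The set where $\omega>\rho$ or $\eta\gamma<C_0\omega$ contributes $O(\log\rho)$ to $\int g$. On the rest we take $r=\eta\gamma$, which is $\omega$-slow.

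Put $\gamma_j=-\Im\mu_j$. After splitting, and reversing time if necessary, we have an interval $J$ on which $\max\gamma_j=\gamma$. One of the $m$ equal open subintervals $(b,a)$ of $(\gamma/2,\gamma)$ contains no $\gamma_j$. We may suppose that its position and the set $\Sigma=\{j:\gamma_j\ge a\}$ are constant on $J$. Put
\[
F=\sum_{j\in\Sigma}|V_j|^2-\sum_{j\notin\Sigma}|V_j|^2 .
\]
For small $\eta$, \eqref{E-V} gives
\[
F'\ge(a+b)F+(a-b-C\eta\gamma)|V|^2\ge(a+b)F .
\]
Take a solution with $F=|V|^2=1$ at the left end of $J$. Since $a+b\ge\gamma$, it has $|V|^2\ge\exp\int_J\gamma$ at the right end. Hence $\int_Jg\lesssim G_I+\log\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-3}]
We take $\xi$ as parameter and split $[0,T]$ into a bounded number of intervals on which the selected $c\in\cov$ is constant. On each we use the resolution constructed above, and we apply Corollary~\ref{C-roots} with $r=C_0\omega$.

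Let $\mu\in\CC$, $P_\mu(\sigma)=0$ and $y=|\Im(\mu+\sigma)|\ge|\sigma|$. Part (2) of the corollary gives
\[
y\le\max_j|\Im\mu_j|+Cr^{1/m}(r+y)^{1-1/m}.
\]
Hence $\Gamma\lesssim g+\min(\omega,\rho)$.

Conversely, by part (3), $P_{\mu_j}$ has a root $\sigma$ with $|\sigma|\lesssim\omega$. If $|\Im\mu_j|\ge C\omega$ with $C$ large, then $|\sigma|\le|\Im\mu_j|/2\le|\Im(\mu_j+\sigma)|$. Hence $g\lesssim\Gamma+\min(\omega,\rho)$. The theorem now follows from Proposition~\ref{P-growth} and Lemma~\ref{L-A}.
\end{proof}

\section{Proof of Theorem~\ref{T-2}} \label{S-proof}

By Lemma~\ref{L-A} it is enough to prove \eqref{E-main} for large $|\xi|$. As $\e$ is arbitrary, we may replace it there by a fixed multiple of $\e$.

\subsection{Reduction to polynomial coefficients} \label{S-red}

Divide $[0,T]$ into $O(\rho^\e)$ intervals $I$ of length at most $\rho^{-\e}$. On each $I$, replace the coefficients by their Taylor polynomials of degree $d$, and call the result $A^\flat$. If $d=d(m,\e)$ is large, the errors are $O(\rho^{-K})$ in $\mathcal C^m(I)$, with $K$ as large as we need.

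Let $\lambda_j^\flat$ be the ordered real parts of the roots of $(1+\partial_\tau)^{m-1}L^\flat$. By \eqref{E-Nuij} and implicit differentiation, the derivatives of $\lambda_j$ up to order $m$ are polynomially bounded. They differ from those of $\lambda_j^\flat$ by any prescribed negative power of $\rho$. If $c$ is the vector selected at $(t,\xi)$, it follows that $|W_c^\flat|\ge\delta_0/2$ and that
\begin{equation} \label{E-flat}
P_{\lambda_j}(\sigma)-(P^{c,\flat})_{\lambda_j^\flat}(\sigma)\quad\text{has bounded coefficients and degree less than } m .
\end{equation}
Moreover, the eigenvalues of $A_1^\flat(t,\xi)$ are $\lambda_l^\flat+O(1)$, and for $y\ge1$
\begin{equation} \label{E-Lprod}
|L(\lambda_j+iy)|\approx\prod_l\bigl(|\lambda_j^\flat-\lambda_l^\flat|+y\bigr),\qquad
\prod_l(iy+\lambda_j^\flat-\lambda_l^\flat)=L(\lambda_j+iy)\bigl(1+O(1/y)\bigr).
\end{equation}

The systems $A^\flat(t,z\xi)$, $|z|\le2\rho^m$, belong to one semialgebraic family. Its parameters are $I$, $\xi$, $z$ and the Taylor coefficients. \emph{From now on we omit $\flat$, except that $\ell$ and $G$ refer to the original system.} The $\lambda_j$ are always those of the frequency $\xi$.

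For $c\in\cov$ let $E_{c,z}=\{t\in I:|W_c(t,z\xi)|\ge\delta_0/2\}$, and let $P^{c,z}$ be the scalar operator at the frequency $z\xi$. On the intervals of $E_{c,z}$ choose a resolution $(\mu^{c,z},\omega_{c,z})$, with its function $g_{c,z}$. By Lemma~\ref{L-weight} we may suppose that the following are $\omega_{c,z}$-slow, for all $j$ and $l$:
\begin{itemize}
\item $\lambda_j$, $\lambda_j-\lambda_l$ and $z\lambda_j-\mu_l^{c,z}$;
\item the coefficients of $(P^{c,z})_{z\lambda_j}$;
\item the entries of the vectors $s_k$ such that $u=\sum_{k<m}s_k(D-z\lambda_j)^k(cu)$ for all solutions.
\end{itemize}
Outside $E_{c,z}$ we put $\omega_{c,z}=1$ and $g_{c,z}=0$.

\subsection{Estimation of $G$}

Let $c$ be the vector selected at $(t,\xi)$, and put $r=2(\ell+C_0\omega_{c,1})$. We claim that $g_{c,1}\lesssim r$. This is trivial if $r>\rho/2$.

Otherwise \eqref{E-ell} fails for all $y\in[r,2r]$. By \eqref{E-flat} and \eqref{E-Lprod}, the $\lambda_j$ then satisfy \eqref{E-H} for $P^{c,1}$, with $H\lesssim1$. Corollary~\ref{C-roots}(3), applied to the resolution, gives a root of $(P^{c,1})_{\mu_l}$ of modulus $O(r)$. Corollary~\ref{C-roots}(2), applied to the $\lambda_j$ with $\nu=\mu_l$, shows that $\mu_l$ is within $O(r)$ of some $\lambda_j$. As $\lambda_j$ is real, the claim follows.

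Now split $I$ according to the $c$ that minimizes $g_{c,1}(t)$ among those with $t\in E_{c,1}$. Proposition~\ref{P-growth}, with the original system as $\widetilde A$, gives $G_I\lesssim\int_I\ell\,dt+\log\rho$. Summing over the intervals $I$ we obtain the first inequality in \eqref{E-main}.

\subsection{Volumes of jets}

We fix $j$ and a point $t$, and put $\nu=z\lambda_j$. The \emph{volume} of a linear map defined on $\C^m$ is the product of its singular values. For solutions of $Du=A(t,z\xi)u$ put
\[
J_Nu=\bigl(R^{-k}(D-\nu)^ku(t)\bigr)_{0\le k\le N},
\]
and let $\VV(z,R)$ be the volume of $u(t)\mapsto J_Nu$. It does not depend on any vector $c$. The symbols $C_N$, $\lesssim_N$ and $\approx_N$ indicate constants depending on $N$; the exponents $K$ do not depend on $N$.

We use the following identity. Let $B=(B',B'')$ with $B''$ square and $\det B''=1$. The kernel of $B$ is the graph of $Y=-B''^{-1}B'$, and the volume of $v\mapsto(v,Yv)$ is
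\begin{equation} \label{E-vol}
\det(1+Y^*Y)^{1/2}=\det(1+YY^*)^{1/2}=\det(BB^*)^{1/2}.
\end{equation}

\begin{Lemma} \label{L-vol}
If $t\in E_{c,z}$, $\omega_{c,z}\le\rho$ and $R\ge C_N\omega_{c,z}$, then
\[
\Bigl|\log\VV(z,R)-N\log\bigl(R^{-m}\|(P^{c,z})_\nu\|_R\bigr)\Bigr|\le K\log(\rho R)+C_N .
\]
\end{Lemma}

\begin{proof}
Write $p=(P^{c,z})_\nu$ and $y=cu$. Let $\VV'_N$ be the volume of $J_{m-1}y\mapsto J_Ny$. The vectors $J_Ny$ form the kernel of a matrix $B$. Its rows are the coefficients of $R^{-m-h}D^h\circ p(t,D)$, $0\le h\le N-m$, in the basis $(D/R)^k$.

The coefficients of $p$ are slow. So, up to a relative error $O_N(\omega_{c,z}/R)$, the transpose of $B$ is the multiplication by $R^{-m}p(R\sigma)$ on polynomials of degree at most $N-m$. In bounded degree the norm of a product of polynomials is comparable with the product of their norms. Hence all singular values of $B$ are $\approx_NR^{-m}\|p\|_R$, and by \eqref{E-vol}
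\[
\VV'_N\approx_N\bigl(R^{-m}\|p\|_R\bigr)^{N-m+1}.
\]
The same holds with $N+m-1$ in place of $N$.

Leibniz's rule, applied to $y=cu$ and to $u=\sum s_k(D-\nu)^ky$, gives
\[
|J_Ny|\lesssim_N|J_Nu|\lesssim_N(\rho R)^K|J_{N+m-1}y| .
\]
The map $u(t)\mapsto J_{m-1}y$ and its inverse have norm $O((\rho R)^K)$. Therefore
\[
(\rho R)^{-K}\VV'_N\lesssim_N\VV\lesssim_N(\rho R)^K\VV'_{N+m-1}.
\]
Since $1\le R^{-m}\|p\|_R\lesssim\rho^K$, the lemma follows.
\end{proof}

At much higher frequencies the volume is controlled by the principal part alone.

\begin{Lemma} \label{L-high}
If $\lambda_j$ is $\omega$-slow, $\rho^m\le z\le2\rho^m$ and $R\ge z\omega$, then
\[
\VV(z,R)\lesssim_N\rho^K\prod_l\Bigl(1+\frac{z|\lambda_j-\lambda_l|}R\Bigr)^N .
\]
\end{Lemma}

\begin{proof}
Triangularize $A_1(t,\xi)$ at the given point by a unitary matrix, and then conjugate by a diagonal matrix of powers of $\rho$. We get a constant matrix $S$ with $\|S\|\,\|S^{-1}\|\le\rho^{m-1}$ and $S^{-1}A_1(t,\xi)S=\diag(\lambda_l)+O(1)$. Conjugation by $S$ changes $\VV$ by a factor at most $\rho^K$.

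Put $A'=S^{-1}(A(\cdot,z\xi)-\nu)S$. At the point $t$ we have
\[
A'=z\diag(\lambda_l-\lambda_j)+O(z),\qquad \|D^kA'\|\lesssim_Nz\rho^m\omega^k\le R^{k+1}\quad(1\le k\le N).
\]
The jets of solutions form the kernel of the matrix of the operators $R^{-h-1}D^h\circ(D-A')$, $h<N$. For each $l$, this matrix has $N$ rows of norm $\lesssim_N1+z|\lambda_j-\lambda_l|/R$. We conclude by \eqref{E-vol} and Hadamard's inequality.
\end{proof}

\subsection{A convexity lemma}

Consider a sequence of numbers $\rho\to\infty$ and of polynomials $q(\sigma,z)=\sum q_{kl}\sigma^kz^l$, with $k\le m$ and $l$ bounded. Suppose that $\log|q_{kl}|/\log\rho\to v_{kl}\in[-\infty,\infty)$, and that some $v_{ml}$ is finite. Put
\begin{equation} \label{E-Phi}
\Phi(\alpha,\beta)=\max_{k,l}(v_{kl}+k\alpha+l\beta)-\max_l(v_{ml}+m\alpha+l\beta)\ge0 .
\end{equation}
Call $\beta$ \emph{generic} if the finite numbers $v_{kl}+l\beta$ are distinct for each fixed $k$. This excludes only finitely many values.

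\begin{Lemma} \label{L-conv}
Let $a\in\R$. Suppose that:
\begin{enumerate}
\item on $\{\alpha\ge a,\ -1\le\beta\le m\}$ the function $\Phi$ is convex, is nonincreasing in the direction $(1,1)$, and vanishes for $\beta=-1$;
\item for each generic $\beta\in(-1,0)$ there is a sequence $z=\rho^{\beta+o(1)}$ such that, for every $\delta>0$, the roots of $q(\cdot,\pm z)$ with $|\sigma|\ge\rho^{a+\delta}$ satisfy $\Im\sigma=o(|\sigma|)$.
\end{enumerate}
Then $\Phi(\alpha,0)\le\Phi(\alpha+m,m)$ for all $\alpha>a$.
\end{Lemma}

\begin{proof}
For $\alpha\ge a$ we can write $\Phi=\sum_{k=1}^m(\alpha_k(\beta)-\alpha)_+$. Here $\alpha_1\ge\dots\ge\alpha_m\ge a$ are continuous and piecewise affine, and $\alpha_k(-1)=a$.

We first show that the slope $\theta$ of $\alpha_h$ is an integer wherever $\alpha_h>a$ and $\beta<0$. On a small interval of $\beta$, the first maximum in \eqref{E-Phi} at $(\alpha_h(\beta),\beta)$ is attained by a fixed set of pairs $(k,l)$. This set contains at least two values of $k$, and $k\theta+l$ is constant on it. Let $q^0$ be the sum of the corresponding terms of $q$. Then $q^0(e^{i\pi\theta}\sigma,-z)$ is a constant multiple of $q^0(\sigma,z)$.

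Take a generic $\beta$ in the interval, the sequence $z$ from (2), and a nonzero root $\sigma_0$ of $q^0(\cdot,z)$. Then $|\sigma_0|=\rho^{\alpha_h(\beta)+o(1)}$, and at this scale the other terms of $q$ are smaller by a power of $\rho$. By Hurwitz's theorem, $q(\cdot,z)$ has a root $\sigma_0(1+o(1))$, and $q(\cdot,-z)$ has a root $e^{i\pi\theta}\sigma_0(1+o(1))$. By (2), $\theta$ is an integer.

Next, the partial sums
\[
\alpha_1(\beta)+\dots+\alpha_k(\beta)=\min_{\alpha\ge a}\bigl(\Phi(\alpha,\beta)+k\alpha\bigr)
\]
are convex and have slopes at most $k$, by (1). We deduce by induction that
\[
\alpha_k(\beta)=\max(a,\beta+\delta_k)\qquad\text{on } [-1,0],
\]
for some constants $\delta_k$. Indeed, $\alpha_k=a$ as long as $\alpha_{k-1}=a$. From that point on (from $\beta=-1$ if $k=1$), the sum $\alpha_1+\dots+\alpha_{k-1}$ has slope $k-1$. So $\alpha_k$ is convex there, with slopes at most $1$, and it starts from its minimum $a$. Where $\alpha_k>a$ its slope is a positive integer, hence equal to $1$.

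Thus $\Phi=\sum(\beta+\delta_k-\alpha)_+$ for $\alpha\ge a$ and $-1\le\beta\le0$. If $\alpha>a$, the convex function $s\mapsto\Phi(\alpha+s,s)$ is constant just to the left of $0$. It is therefore nondecreasing on $[0,m]$.
\end{proof}

\subsection{Estimation of $\ell$}

Let $Z$ be the set of the numbers $\pm2^{h/(mN)}$, $h\in\mathbb Z$, with modulus in $[\rho^{-1},\rho^m]$. Put
\[
r(t)=\sum_{c\in\cov}\Bigl(\sum_{z\in Z}\omega_{c,z}+\sum_{z\in Z,\ |z|\le1}g_{c,z}\Bigr).
\]
The set $Z$ has $O_N(\log\rho)$ elements. Hence Proposition~\ref{P-growth} gives
\begin{equation} \label{E-intr}
\int_I\min(r,\rho)\,dt\lesssim_N\log\rho\,\Bigl(\log\rho+\max_{|z|\le1}G(z\xi)\Bigr).
\end{equation}

\begin{Proposition} \label{P-key}
There is $N$ such that, for large $\rho$, the following holds. If $r(t)\le\rho$, $t\in E_{c',1}$ and $R=\rho^\e r(t)$, then
\[
\|(P^{c',1})_{\lambda_j}\|_R\le\rho^\e\prod_l(|\lambda_j-\lambda_l|+R),\qquad j=1,\dots,m .
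\]
\end{Proposition}

\begin{proof}
Otherwise there are counterexamples with $N\to\infty$, and with $\rho\to\infty$ so fast that all constants depending on $N$ are $\rho^{o(1)}$. Passing to a subsequence, we may suppose that $j$ is fixed and that $r=\rho^{a+o(1)}$ with $0\le a\le1$. We may also suppose that all the exponents below converge.

By Lemma~\ref{L-cyc} choose $c\in\cov$ with $|W_c(t,0)|\ge\delta_0$, and put
\[
q(\sigma,z)=W_c(t,z\xi)\,(P^{c,z})_{z\lambda_j}(\sigma).
\]
By Cramer's rule, $q$ is a polynomial of bounded degree with polynomially bounded coefficients. Also $|q_{m0}|\ge\delta_0$. Let $\Phi$ be given by \eqref{E-Phi}.

Let $\beta$ be generic and $|z|=\rho^{\beta+o(1)}$. Then one monomial dominates in each coefficient of $q(\cdot,z)$, apart from the coefficients that are smaller than all powers of $\rho$. Hence eventually $t\in E_{c,z}$, and
\begin{equation} \label{E-trop}
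\rho^{-m\alpha}\|(P^{c,z})_{z\lambda_j}\|_{\rho^\alpha}=\rho^{\Phi(\alpha,\beta)+o(1)} .
\end{equation}
If moreover $z\in Z$ and $|z|\le1$, we have $|\Im\mu_l^{c,z}|\le r$. Since $z\lambda_j$ is real, Corollary~\ref{C-roots}(2) gives hypothesis (2) of Lemma~\ref{L-conv}.

We now check hypothesis (1). The number $\VV(z,R)^2$ is the sum of the squared moduli of the $m\times m$ minors of the map $u(t)\mapsto J_Nu$. Each minor has the form $R^{-k}M(z)$, where $M$ is a polynomial of degree at most $k$, and $k\le mN$. Let $\VV^*(z,R)$ be the largest modulus of a monomial of one of these minors, and put
\[
\Phi_N(\alpha,\beta)=\frac{\log\VV^*(\rho^\beta,\rho^\alpha)}{N\log\rho}.
\]
This function is convex, is nonincreasing in the direction $(1,1)$, and has a Lipschitz constant depending only on $m$. By interpolation,
\begin{equation} \label{E-star}
\VV(z,R)\lesssim_N\VV^*(z,R)\lesssim_N\max_{0\le h\le mN}\VV(2^{h/(mN)}z,R).
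\end{equation}
Lemma~\ref{L-vol}, \eqref{E-trop} and \eqref{E-star} show that $\Phi_N\to\Phi$ for $\alpha>a$ and generic $\beta\in(-1,m)$. The error $K\log(\rho R)$ disappears here, because it is divided by $N\log\rho$. By the Lipschitz bound, the convergence holds for all $\alpha\ge a$ and $-1\le\beta\le m$.

At $z=1/\rho$, every monomial of the matrix that expresses $(D-\nu)^ku$ in terms of $u$ is $O_N(r^k)$. So $\VV^*(1/\rho,R)\lesssim_N1$ for $R\ge r$, and $\Phi(\alpha,-1)=0$. This proves hypothesis (1).

Take $\alpha=a+\e$, so that $R=\rho^\e r=\rho^{\alpha+o(1)}$. We apply in turn Lemma~\ref{L-vol} to $c'$ at $z=1$, Lemma~\ref{L-conv}, and Lemma~\ref{L-high} together with \eqref{E-star}. We obtain
\[
R^{-m}\|(P^{c',1})_{\lambda_j}\|_R\le\rho^{\Phi(\alpha,0)+o(1)}\le\rho^{\Phi(\alpha+m,m)+o(1)}\le\rho^{o(1)}\prod_l\Bigl(1+\frac{|\lambda_j-\lambda_l|}R\Bigr).
\]
This contradicts the choice of the sequence.
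\end{proof}

Fix $N$ as in Proposition~\ref{P-key}. Let $r(t)\le\rho$, and let $c'$ be the vector selected at $(t,\xi)$. Then the $\lambda_j$ satisfy \eqref{E-H} for $P^{c',1}$, at the radius $\rho^\e r$ and with $H=\rho^\e$. By \eqref{E-comp}, \eqref{E-flat} and \eqref{E-Lprod}, inequality \eqref{E-ell} fails for all $y\ge C\rho^{2\e}r$. Since $\ell\le\rho$ in any case,
\[
\ell\lesssim\rho^{2\e}\min(r,\rho).
\]
We integrate, use \eqref{E-intr}, and sum over the $O(\rho^\e)$ intervals $I$. This gives the second inequality in \eqref{E-main}, and Theorem~\ref{T-2} is proved. \qed

\section{Arbitrary lower order terms} \label{S-strong}

\begin{Lemma} \label{L-pencil}
There is a finite set $\mathcal E\subset\C$, depending only on $m$, with the following property. Let $p$ be monic of degree $m$, let $\deg q<m$, and let $r\ge1$. If for every $\eta\in\mathcal E$ the roots of $p-\eta q$ satisfy
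\[
|\Im\sigma|\lesssim r^{1/m}(r+|\sigma|)^{1-1/m},
\]
then $\|q\|_r\lesssim\|p\|_r$.
\end{Lemma}

\begin{proof}
Let $M=M(m)$ be large. Let $\mathcal E$ consist of $0$ and of the numbers $M^{-2h-1}$ and $iM^{-2h-1}$, $0\le h\le2m$. Put
\[
\varphi(R)=\max_k|q_k|R^k\Big/\max_k|p_k|R^k .
\]
Then $\varphi\to0$ at infinity, and $|d\log\varphi/d\log R|\le m$. There are at most $2m$ points at which one of the two maxima passes from one monomial to another. So one of the intervals $(M^{2h},M^{2h+2})$, $0\le h\le2m$, contains no value taken by $\varphi$ at such a point.

If $\varphi(r)\le M^{2h+1}$ we are done. Otherwise let $R_0>r$ be the largest solution of $\varphi(R_0)=M^{2h+1}$. For $M^{-1/m}<R/R_0<M^{1/m}$, the two maxima are attained by fixed monomials $q_b\sigma^b$ and $p_a\sigma^a$, with $a>b$. On $R_0/2\le|\sigma|\le2R_0$ the other monomials are smaller by a factor $O(M^{-1/m})$.

For $\eta=M^{-2h-1}$ or $\eta=iM^{-2h-1}$, the equation $p_a\sigma^{a-b}=\eta q_b$ has a root of modulus $R_0$ that makes an angle at least $\pi/(4m)$ with the real axis. By Rouch\'e's theorem, $p-\eta q$ has a root with $|\Im\sigma|\approx|\sigma|\approx R_0$. The hypothesis gives $R_0\lesssim r$. Hence $\varphi(r)\le(R_0/r)^m\varphi(R_0)\lesssim1$.
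\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-4}]
Let $\BB$ consist of the matrices $\eta\,e(t)f$, where $\eta\in\mathcal E$, $e$ is the transpose of an element of $\cov$, and $f$ is a coordinate row vector. We first suppose that $A$ belongs to a definable family.

Put $e_0=e$ and $e_{k+1}=Ae_k-De_k$. Call $e$ \emph{good} at a point if $|\det(e_0,\dots,e_{m-1})|\ge\delta_0$. By Lemma~\ref{L-cyc}, applied to $-{}^tA$, at each point there are good vectors $e^1,\dots,e^m$ whose determinant has modulus at least $\delta_0$. After splitting, we work on an interval where these vectors are fixed.

Let $e$ be one of them, and define the row vector $c$ by $ce_k=0$ for $k<m-1$ and $ce_{m-1}=1$. Since $D(c_ke_h)=c_{k+1}e_h-c_ke_{h+1}$, the product $c_ke_h$ is $0$ for $k+h<m-1$ and is $1$ for $k+h=m-1$. Thus $\mathsf C^{\pm1}$ and the coefficients of $P=P^c$ are polynomially bounded where a suitable logarithmic weight is at most $\rho$.

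If $Du=Au+e\psi$ with $\psi$ scalar, and $y=cu$, then
\begin{equation} \label{E-control}
D^ky=c_ku\quad(k<m),\qquad Py=\psi,\qquad fu=Q^fy ,
\end{equation}
where $Q^f$ is an operator of order less than $m$. In particular, the scalar operator of the system $A+\eta ef$ for this $c$ is $P-\eta Q^f$.

Choose resolutions of all these systems, and let $\mu_j$ be the functions of the one with $\eta=0$. Increase the weights so that all differences between functions of these resolutions are slow. Let $r_0$ be $C_0$ times the sum of all the weights and all the functions $g$, over all $\eta$, $f$ and $e^1,\dots,e^m$. By Proposition~\ref{P-growth},
\begin{equation} \label{E-r0}
\int\min(r_0,\rho)\,dt\lesssim\max_{B'\in\BB}G^{B'}+\log\rho .
\end{equation}

Where $r_0\ge\rho$ we use the bound $\|A+B\|\lesssim\rho$. Elsewhere we take $r=2^{\lceil\log_2r_0\rceil}$. By Corollary~\ref{C-roots}(2), the polynomials $P_{\mu_j}$ and $Q^f_{\mu_j}$ satisfy the hypothesis of Lemma~\ref{L-pencil}. Hence $\|Q^f_{\mu_j}\|_r\lesssim rd_j(r)$. By Lemma~\ref{L-basis}(1), $Q^f$ is a combination of the $\Pi_j$ with coefficients $O(r)$. For $V=(\Pi_jy)_j$, \eqref{E-control} and Lemma~\ref{L-basis}(2) now give
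\begin{equation} \label{E-io}
|u|\lesssim r|V|,\qquad \bigl|\partial_t|V|\bigr|\lesssim r|V|+|\psi| .
\end{equation}

Let $Du=(A+B)u$. Write $Bu=\sum e^h\psi_h$, with $|\psi_h|\lesssim|u|$. Then $u=\sum u_h$, where $Du_h=Au_h+e^h\psi_h$, and at the starting time $u_1=u$ and the other $u_h$ vanish. Let $V^h$ be the vector attached to $u_h$ and $e^h$. By \eqref{E-io}, the sum $F=\sum|V^h|$ satisfies $|F'|\lesssim rF$. The $O(\log\rho)$ jumps of $r$, and the passage between $u$ and $F$, are treated as in Proposition~\ref{P-growth}. With \eqref{E-r0}, this gives the first estimate of the theorem.

If $A$ is smooth, apply the argument to $A^\flat$ on each interval $I$ of \S\ref{S-red}, and include $A-A^\flat$ in $B$. By Proposition~\ref{P-growth}, \eqref{E-r0} holds with the functions $G^{B'}$ of the original system. Summing over the intervals gives the second estimate.
\end{proof}

\section{Equations of second and third order} \label{S-scalar}

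Let $P=P(t,D_t,D_x)$ be a scalar weakly hyperbolic operator of order $m$, monic in $D_t$, with bounded definable coefficients. The unknowns $\rho^{-k}D_t^k\hat u$, $k<m$, satisfy a system with $\|A\|\lesssim\rho$. For $c=(1,0,\dots,0)$, the operator $P^c$ is $P$ itself. So Theorem~\ref{T-3} holds for $P$, with the same proof. For $m\le3$ the condition takes a closed form.

\begin{Proposition} \label{P-third}
Let $m\le3$, and let $\mu_j(t,\xi)$ be the roots in $\tau$ of
\[
\check P=P-\tfrac12D_t\partial_\tau P+\tfrac1{12}D_t^2\partial_\tau^2P ,
\]
where $P$ is the full symbol. The Cauchy problem is well posed in $\mathcal C^\infty$ if and only if
\begin{equation} \label{E-Garding}
\int_0^T\min\bigl(\rho,\ \max_j|\Im\mu_j(t,\xi)|\bigr)\,dt\lesssim\log\rho .
\end{equation}
\end{Proposition}

\begin{proof}
Put $Y=D_t\partial_\tau$. As computed in \cite{CGOT}, the average of the products of the factors $D_t-\mu_j$, taken in all orders, has symbol $(1+Y/2+Y^2/6)\check P$. This equals $P$, because
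\[
(1+Y/2+Y^2/6)(1-Y/2+Y^2/12)=1+O(Y^3)\qquad\text{and}\qquad Y^3P=0 .
\]
By Lemma~\ref{L-weight} there is a logarithmic weight $\omega$ for which the $\mu_j$ and their differences are slow, and the $\mu_j$ are polynomially bounded on $\{\omega\le\rho\}$. Applying \eqref{E-prod} to each product gives \eqref{E-H} for all $r\ge\omega$. So the $\mu_j$ form a resolution, and we conclude by Proposition~\ref{P-growth} and Lemma~\ref{L-A}.
\end{proof}

Up to powers of $i$, the parts of $\check P$ of degree $3$, $2$ and $1$ are the symbols $\mathsf L$, $\check{\mathsf M}$ and $\check{\mathsf N}$ of Theorem~\ref{T-1}. Thus the exact condition is that of G\aa rding for the corrected symbol, in logarithmic form. The example of \cite{CS} shows that \eqref{E-Garding} is not sufficient without some restriction on the oscillations.

\begin{Remark}
In $\mathcal C^\infty$, no condition on the moduli of the lower order terms can replace \eqref{E-Garding}. Consider (cf.\ \cite{Ta}, \cite{Ya})
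\[
P=D_t^2-e^{-2/t}D_x^2-b\,t^{-k}e^{-1/t}D_x,\qquad k>2,\quad b\ne0 .
\]
The roots are $\pm(w^2+bt^{-k}w)^{1/2}$, with $w=e^{-1/t}\xi$. If $b\notin\R$, the integral in \eqref{E-Garding} is $\approx(\log\rho)^{k-1}$. If $b\in\R$, it is $\approx(\log\rho)^{k-2}$ for $b\xi<0$, and it vanishes for $b\xi>0$. So for $2<k\le3$ the problem is well posed in $\mathcal C^\infty$ exactly when $b$ is real.
\end{Remark}

\appendix
\section{}

We recall the classical reduction to the ordinary differential equation. It holds in the same way for scalar equations.

\begin{Lemma} \label{L-A}
Let the coefficients be bounded and measurable. Problem \eqref{E-sys} is well posed in $\mathcal C^\infty$ if and only if $G\lesssim\log\rho$. It is well posed in $\gamma^s$ if and only if $G=o(|\xi|^{1/s})$.
\end{Lemma}

\begin{proof}
Holmgren's theorem, in the form valid for coefficients analytic in $x$ and bounded in $t$, gives uniqueness and a finite speed of propagation. So it suffices to consider compactly supported data, for which $\hat u(t,\xi)=U(t,0,\xi)\hat u_0(\xi)$. As $U$ is entire of exponential type in $\xi$, the Paley--Wiener theorem gives the sufficiency.

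The trace of $A_1$ is real, so $|\det U|\approx1$. Since $U(t,s)=U(t,0)U(s,0)^{-1}$, we have $G\le mG_0+C$, where $G_0=\max_t\log\|U(t,0,\xi)\|$. If the condition fails, there are $\xi_k$ with $|\xi_k|\ge2^k$ such that $G_0(\xi_k)/\log|\xi_k|\to\infty$, respectively $G_0(\xi_k)\gtrsim|\xi_k|^{1/s}$.

Take $\chi\in X$ with compact support, $\hat\chi\ge0$ and $\hat\chi(0)=1$. Then
\[
\varphi=\chi\sum_ke^{-G_0(\xi_k)/2}e^{ix\cdot\xi_k}
\]
belongs to $X$, and $\hat\varphi(\xi_k)\ge e^{-G_0(\xi_k)/2}$. If the problem were well posed, the $m$ solutions whose data are $\varphi$ times a basis vector would have bounded Fourier transforms. But at $\xi_k$, and for a suitable $t$, one of these transforms has modulus $\gtrsim e^{G_0(\xi_k)/2}$, a contradiction.
\end{proof}

\end{document}
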